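\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Gibbs dynamics for the exponential NLS]{Gibbs dynamics for the exponential Schr\"odinger equation: the full subcritical range and the critical case}
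\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Schr\"odinger equation with dispersion of order $\al$ and nonlinearity $\gamma\be e^{\be|u|^2}u$ on a closed manifold of dimension $d$. Robert constructed a flow preserving the Gibbs measure for small $\be$, when $\al>2d$, or when $\al>1+\frac{\sqrt2}2$ on the circle. (i) We prove almost sure global well-posedness and invariance of the defocusing Gibbs measure for every $\al>d$, every $\be>0$ and every manifold, with uniqueness among all bounded solutions. The focusing equation is almost surely locally well-posed in the same range. (ii) For $\al=d$ and every $\be>0$ we construct the Wick renormalized defocusing Gibbs measure, show that it is not Gaussian, and obtain global weak solutions which preserve it. Their uniqueness is left open. The focusing measure is not normalizable. (iii) For $\al<d$ the Wick renormalized defocusing model is trivial: the measures converge to the Gaussian one and the dynamics to the linear one.
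\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The exponential NLS}
Let $\M$ be a closed connected smooth Riemannian manifold of dimension $d\ge1$. For $\al,\be>0$ and $\gamma\in\R$, consider
\begin{equation}\label{NLS}
i\dt u=Au+\gamma\be e^{\be|u|^2}u,\qquad A=1+(-\Delta)^{\frac\al2},\qquad (t,x)\in\R\times\M.
\end{equation}
This is the Hamiltonian equation $i\dt u=\partial\mathcal H/\partial\bar u$ for
\[
\mathcal H(u)=\jb{Au,u}+\gamma V(u),\qquad V(u)=\int_\M e^{\be|u|^2}dx .
\]
It is defocusing for $\gamma>0$ and focusing for $\gamma<0$. Its scaling critical space is $H^{d/2}$ for every $\al$, and for $\al=d=2$ it is the energy critical equation with Moser--Trudinger nonlinearity.

Following Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{B94}, one asks whether the formal measure $e^{-\mathcal H(u)}du$ can be defined and carries a flow of \eqref{NLS} which preserves it. Robert \cite{Rob} answered this for part of the range of $(\al,\be)$.\footnote{Our sign and constants differ from those displayed in \cite{Rob}. They are chosen so that \eqref{NLS} is exactly the Hamiltonian flow of the energy in the Gibbs weight. The constant in $A$ is removed by $u\mapsto e^{it}u$. All statements and proofs also hold for $A=(1-\Delta)^{\al/2}$, the operator which defines the Gaussian measure in \cite{Rob}.} Our purpose is to remove the restrictions on $\be$ and on $\al>d$, and to treat $\al\le d$.

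\subsection{The Gibbs measure}
Let $(\varphi_n)_{n\ge0}$ be a real orthonormal basis with $-\Delta\varphi_n=\ld_n^2\varphi_n$ and $0=\ld_0<\ld_1\le\cdots$. Write $A\varphi_n=a_n\varphi_n$ and $\hat u(n)=\jb{u,\varphi_n}$. For an integer $N\ge1$, let $\Pi_N$ be the projector on $\{\ld_n\le N\}$. Let $\mu$ be the law of $\sum_n a_n^{-1/2}g_n\varphi_n$, where the $g_n$ are independent standard complex Gaussians, $\E|g_n|^2=1$. From now on $\E$ is the expectation under $\mu$. This measure lives on the Fr\'echet space
\[
X=\bigcap_{s<s_\al}W^{s,\infty}(\M),\qquad s_\al=\frac{\al-d}2 .
\]
The covariance and the variance of $\Pi_Nu$ are
\[
G_N(x,y)=\sum_{\ld_n\le N}\frac{\varphi_n(x)\varphi_n(y)}{a_n},\qquad \s_N(x)=G_N(x,x).
\]
If $\al>d$, then $X\subset C(\M)$ and $\s_N$ has a bounded limit $\s$. If $\al\le d$, then $\s_N\to\infty$ and one Wick orders each term of the exponential series, as in \cite[Remark 1.2 (ii)]{Rob}. Accordingly, for $\zeta\in\C$ we put
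\begin{equation}\label{WN}
W_N(x,\zeta)=
\begin{cases}
e^{\be|\zeta|^2},&\al>d,\\[1mm]
\dfrac1{1+\be\s_N(x)}\exp\Big(\dfrac{\be|\zeta|^2}{1+\be\s_N(x)}\Big),&\al\le d.
\end{cases}
\end{equation}
The truncated potential and nonlinearity are
\begin{equation}\label{VN}
V_N(u)=\int_\M W_N(x,\Pi_Nu(x))\,dx,\qquad F_N(u)(x)=(\partial_{\bar\zeta}W_N)(x,\Pi_Nu(x)).
\end{equation}
For $\gamma>0$ we set $d\rho_N=Z_N^{-1}e^{-\gamma V_N}d\mu$, where $Z_N=\E e^{-\gamma V_N}$. When $\al>d$, these measures converge in total variation to
\begin{equation}\label{rho}
d\rho=Z^{-1}e^{-\gamma V}d\mu,\qquad Z=\E e^{-\gamma V};
\end{equation}
see \cite[Theorem 1.1]{Rob}. For $\al=d$, \cite[Remark 1.2]{Rob} asks whether the renormalized measure exists for some $\be>0$, and predicts that it does not in the focusing case. Our first result settles both points. Let
\[
\be_d=\frac{d\,(2\pi)^d}{|\mathbb S^{d-1}|},
\]
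and for $\al=d$ let $Q(u)=\sum_n(|\hat u(n)|^2-a_n^{-1})$ be the Wick ordered mass.

\begin{theorem}\label{THM:measure}
Let $0<\al\le d$ and $\be>0$. Then $\mu$-almost surely $V_N$ converges to a finite limit $V\ge0$, and $F_N$ converges weakly to a complex measure $F$ on $\M$.

\noindent\textup{(i) (Critical defocusing case)} If $\al=d$, then
\[
\E V=\Vol(\M)\big(1-e^{-\be_d/\be}\big).
\]
For $\gamma>0$, $\rho_N$ converges in total variation to the measure $\rho$ given by \eqref{rho}. This measure is equivalent to $\mu$ and is not Gaussian, and $F$ is not an affine function of $u$.

\noindent\textup{(ii) (Critical focusing case)} If $\al=d$ and $\gamma<0$, then $e^{-\gamma V}\ind_{\{|Q|\le K\}}\notin L^1(\mu)$ for every $K>0$.

\noindent\textup{(iii) (Triviality)} If $\al<d$, then $V=0$ and $F=0$ almost surely. For $\gamma>0$, $\rho_N\to\mu$ in total variation.
\end{theorem}

The proof writes the Wick ordered $e^{\be|u|^2}$ as a Gaussian average, over $z\in\C$, of the Wick ordered $e^{2\Re(\bar zu)}$. The latter are Gaussian multiplicative chaoses in the sense of Kahane \cite{Kah}. For $\al=d$, those with $|z|^2<\be_d$ survive and those with $|z|^2>\be_d$ vanish. The threshold $\be_d$ is the sharp Moser--Trudinger--Adams constant for $H^{d/2}$ \cite{Adams}; in particular $\be_2=4\pi$.

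Averages of Wick exponentials over a bounded set of subcritical charges go back to H\o egh-Krohn \cite{HK}; see \cite{KN} for recent work. The vanishing of a Wick exponential for large charge or higher dimension goes back to \cite{AGHK}. For the quartic interaction, the analogue of (ii) is proved in \cite{OST}.

\subsection{Invariance of the Gibbs measure}
Let us recall what is proved in \cite[Theorems 1.3 and 1.5]{Rob}. For $\gamma>0$, $\al>d$ and $\be<\|\s\|_{L^\infty}^{-1}$, there are weak solutions with law $\rho$ at each time, with no uniqueness statement. A global flow preserving $\rho$ is obtained if $\be\ll\|\s\|_{L^\infty}^{-1}$ and either $\al>2d$, or $\M$ is the circle and $1+\frac{\sqrt2}2<\al\le2$. In these two ranges of $\al$, local well-posedness holds for all $\be$.

Let $u_N$ denote the solution of the Galerkin system
\begin{equation}\label{NLSN}
i\dt u_N=Au_N+\gamma\Pi_NF_N(u_N),\qquad u_N(0)=\Pi_Nu_0 .
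\end{equation}
We give $C(\R;X)$ the topology of uniform convergence on compact intervals. We write $C_TY$ and $C_T^\theta Y$ for the continuous and the $\theta$-H\"older maps from $[-T,T]$ to $Y$. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $d\ge1$, $\al>d$, $\be>0$ and $\gamma>0$. There is a Borel set $\Sigma\subset X$ with $\rho(\Sigma)=\mu(\Sigma)=1$ and the following properties.

\noindent\textup{(i) (Global well-posedness)} For $u_0\in\Sigma$, equation \eqref{NLS} has a solution $u\in C(\R;X)$ with $u(0)=u_0$. On each compact interval $I\ni0$, it is the only distributional solution in $L^\infty(I\times\M)$ with this initial value.

\noindent\textup{(ii) (Strong invariance)} The maps $\Phi(t):u_0\mapsto u(t)$ form a group of Borel bijections of $\Sigma$, and $\rho(\Phi(t)B)=\rho(B)$ for all Borel $B\subset\Sigma$ and $t\in\R$.

\noindent\textup{(iii) (Approximation)} For almost every $u_0$, the whole sequence $u_N$ converges to $u$ in $C(\R;X)$, and $\|u_N-u\|_{C_TL^2}=O(N^{-s})$ for all $T>0$ and $s<s_\al$.

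\noindent\textup{(iv) (Growth)} For $0<s<s_\al$ there is $C>0$ such that, for almost every $u_0$ and all sufficiently large $|t|$,
\[
\|u(t)\|_{W^{s,\infty}}\le C\sqrt{\log|t|},\qquad \|u(t)\|_{L^\infty}\le C\sqrt{\log\log|t|}.
\]
\end{theorem}

The focusing Gibbs measure has infinite mass. The local theory nevertheless follows from the same argument.

\begin{theorem}\label{THM:local}
Let $d\ge1$, $\al>d$, $\be>0$ and $\gamma\in\R$. There is a Borel set $\Sigma'\subset X$ with $\mu(\Sigma')=1$ such that, for $u_0\in\Sigma'$, equation \eqref{NLS} has a solution $u=\Phi(\cdot)u_0\in C(I(u_0);X)$ on an open interval $I(u_0)\ni0$. It is unique among solutions which are bounded on compact time intervals, and $\|u(t)\|_{L^\infty}$ is unbounded near any finite endpoint of $I(u_0)$. Moreover,
\[
\int_{\Phi(t)B}e^{-\gamma V}d\mu=\int_Be^{-\gamma V}d\mu
\]
for every $t\in\R$ and every Borel set $B\subset\{u_0\in\Sigma':t\in I(u_0)\}$.
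\end{theorem}

For $\al\le d$ we have the following counterpart of Theorem \ref{THM:measure}.

\begin{theorem}\label{THM:weak}
Let $\be>0$ and $\gamma>0$.

\noindent\textup{(i) (Weak invariance in the critical case)} Let $\al=d$. The laws of $u_N$ under $\rho_N$ are tight on $C(\R;X)$. Every limit point $\nu$ is invariant under time translations and has marginal $\rho$ at each time. For $\nu$-almost every $u$, the total variation of $F(u(t))$ belongs to $L^p_{\rm loc}(\R)$ for all $p<\infty$, and
\begin{equation}\label{renNLS}
u(t)=u(0)-i\int_0^t\big(Au(t')+\gamma F(u(t'))\big)dt'\quad\text{in }\mathcal D'(\M),\qquad t\in\R .
\end{equation}
In particular, \eqref{renNLS} has a global solution for $\rho$-almost every initial value.

\noindent\textup{(ii) (Triviality)} Let $\al<d$. Then $u_N\to e^{-itA}u_0$ in $C(\R;X)$, in $\mu$-probability.
\end{theorem}

The proof of Theorem \ref{THM:main} uses no dispersive estimate. It rests on three observations.

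First, the nonlinearity need not be integrable under $\mu$ when $\be$ is large, but its $L^1$ norm has all moments under $\rho_N$, uniformly in $N$. Together with invariance, this bounds $u_N$ in a space of H\"older functions of $(t,x)$.

Second, on the event $\{\sup_NV_N\le R\}$ these bounds hold under the single measure $\mu$. By Fatou's lemma, for almost every $u_0$ a subsequence of $u_N$, depending on $u_0$, is bounded. Its limit is a bounded solution, and bounded solutions are unique.

Third, we compare $u_N$ with this solution, rather than with $u_{2N}$. The Gronwall constant is then independent of $N$, whatever the growth of the nonlinearity. This avoids the obstruction to the Bourgain--Bulut method \cite{BB} described in \cite[Remark 1.4]{Rob}.

\begin{remark}[Origin of the method]
Compactness from invariance and interpolation is the method of Burq, Thomann and Tzvetkov \cite{BTT}, which is also used in \cite{Rob}. Pointwise bounds from invariance, followed by an $L^2$ difference estimate, were used for power nonlinearities on the line by Bourgain \cite{B00} and by Bringmann and Staffilani \cite{BS}. Like us, the latter use Kolmogorov's continuity theorem.

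For exponential nonlinearities, invariant measures obtained by fluctuation-dissipation are studied by Casteras and Monsaingeon \cite{CM} and by Longmou-Moffo and Sy \cite{LS}. In \cite{LS}, compactness is likewise followed by a pathwise uniqueness argument. The measure there lives on $H^1$ of a surface, and is therefore singular with respect to the one in Theorem \ref{THM:measure}.
\end{remark}

\begin{remark}[Other nonlinearities]
Proposition \ref{PROP:general} below also covers every defocusing power $|u|^{p-1}u$, $p>1$. For the fractional NLS with power nonlinearity, Sun and Tzvetkov \cite{ST} proved convergence of the Galerkin scheme for $\al>d$, without the flow property. For the cubic equation on the circle, Liang and Wang \cite{LW} obtained a flow for all $\al>1$ by means of random averaging operators.
\end{remark}

\begin{remark}[What is not proved]
For $\al=d$ we prove neither uniqueness for \eqref{renNLS} nor convergence of the whole sequence $u_N$. The solutions are then distributions, and our uniqueness argument does not apply. For $\al>d$, the solutions of \cite[Theorems 1.3 (ii) and 1.5]{Rob} are bounded and hence coincide with ours. However, we do not extend the decomposition into a gauged linear wave and a smoother remainder given there on the circle.
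\end{remark}

\section{Construction of the renormalized Gibbs measure}

Only Subsections \ref{SS:background} and \ref{SS:gauss} of this section are needed when $\al>d$.

\subsection{Tools from analysis on manifolds}\label{SS:background}
By the local Weyl law \cite[Theorem 1.1]{Hor}, $\sum_{\ld_n\le\Lambda}\varphi_n(x)^2$ is bounded above and below by positive multiples of $\Lambda^d$, uniformly in $x\in\M$ and $\Lambda\ge1$. Dyadic summation gives, for $b>0$,
\begin{equation}\label{Weyl}
\sum_{\ld_n\le N}\jb{\ld_n}^{b-d}\varphi_n(x)^2\les N^b,\qquad
\sum_{\ld_n>N}\jb{\ld_n}^{-b-d}\varphi_n(x)^2\les N^{-b}.
\end{equation}
The lower bound gives $\s_N(x)\gtrsim N^{d-\al}$.

Let $p_t$ be the kernel of $e^{t\Delta}$ and $r=\dist(x,y)$. The Gaussian upper bound and the first term of the Minakshisundaram--Pleijel expansion (see \cite{Cha}) give, for $0<t\le1$,
\begin{equation}\label{heat}
0\le(4\pi t)^{\frac d2}p_t(x,y)\le Ce^{-cr^2/t},\qquad
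\big|(4\pi t)^{\frac d2}p_t(x,y)-1\big|\le C\Big(t+\frac{r^2}t\Big).
\end{equation}

We use the norms $\|v\|_{W^{s,p}}=\|(1-\Delta)^{s/2}v\|_{L^p}$. For $1<p<\infty$ these spaces form a complex interpolation scale in $s$, and $W^{s',p}$ embeds compactly in $W^{s,\infty}$ if $s'-s>d/p$; see \cite[Chapter 13]{Tay}. Hence $W^{s',\infty}$ embeds compactly in $W^{s,\infty}$ for $s<s'$. Also, $X$ is a countable intersection of separable spaces $W^{s,p}$, so it is Polish. Since $H^d\subset C(\M)$, we have $L^1\subset H^{-d}$.

Finally, for $s<s'$ and $k\in\R$ there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{interp}
\|v\|_{W^{s,\infty}}\les\|v\|_{H^k}^{\vartheta}\|v\|_{W^{s',\infty}}^{1-\vartheta}.
\end{equation}
Indeed, we may assume $k\le s$. Take $s<s''<s'$ and $p$ large, and bound the left side by $\|v\|_{W^{s'',p}}$. Then interpolate between $W^{k-d,p}\supset H^k$ and $W^{s',p}\supset W^{s',\infty}$.

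\subsection{Estimates for the Gaussian measure}\label{SS:gauss}

\begin{lemma}\label{LEM:gauss}
\textup{(i)} If $s<s_\al$ and $p<\infty$, then $\sup_N\E\|\Pi_Nu\|_{W^{s,\infty}}^p<\infty$. Moreover $\Pi_Nu\to u$ in $X$ almost surely.

\noindent\textup{(ii)} If $s\ge s_\al$ and $\eps>0$, then $\E\|\Pi_Nu\|_{W^{s,\infty}}\les N^{s-s_\al+\eps}$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of indices and $p>\max(1,d/\eps)$. The embedding $W^{s+\eps,p}\subset W^{s,\infty}$ and the formula for Gaussian moments give
\[
\E\Big\|\sum_{n\in S}\hat u(n)\varphi_n\Big\|_{W^{s,\infty}}^p
\les\sup_x\Big(\sum_{n\in S}\jb{\ld_n}^{2(s+\eps-s_\al)-d}\varphi_n(x)^2\Big)^{\frac p2}.
\]
Both moment bounds follow from \eqref{Weyl}. If $s+\eps<s_\al$, we also get $\E\|u-\Pi_Nu\|^p_{W^{s,\infty}}\les N^{-p(s_\al-s-\eps)}$, which is summable for large $p$.
\end{proof}

Put $c_d=d/\be_d=2(4\pi)^{-d/2}\Gamma(d/2)^{-1}$ and $\ell_N(x,y)=\log^+\min\big(N,\dist(x,y)^{-1}\big)$.

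\begin{lemma}\label{LEM:cov}
If $\al=d$, then $G_N(x,y)=c_d\ell_N(x,y)+O(1)$, uniformly in $x$, $y$ and $N$.
\end{lemma}

\begin{proof}
Let $q_N(\ld)=\Gamma(d/2)^{-1}\int_{N^{-2}}^1t^{\frac d2-1}e^{-t\ld^2}dt$. The same integral over $(0,\infty)$ equals $\ld^{-d}$. Hence
\[
|a_n^{-1}-q_N(\ld_n)|\les\jb{\ld_n}^{-d-1}+N^{-d}\quad(\ld_n\le N),\qquad
q_N(\ld_n)\les N\ld_n^{-d-1}\quad(\ld_n>N).
\]
By \eqref{Weyl} and the Cauchy--Schwarz inequality,
\[
G_N(x,y)=\frac1{\Gamma(d/2)}\int_{N^{-2}}^1t^{\frac d2-1}p_t(x,y)\,dt+O(1).
\]
The times $t<\dist(x,y)^2$ contribute $O(1)$, by the first bound in \eqref{heat}. The remaining times form the interval $[e^{-2\ell_N(x,y)},1]$. By the second bound, they contribute $c_d\ell_N(x,y)+O(1)$.
\end{proof}

\subsection{Representation by multiplicative chaos}
Let $\al\le d$ for the rest of this section. For $z\in\C$ and $\psi\in C(\M)$, define
\[
M_N^z(x)=\exp\big(2\Re(\bar z\,\Pi_Nu(x))-|z|^2\s_N(x)\big),\qquad M_N^z[\psi]=\int_\M\psi M_N^z\,dx .
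\]
For fixed $z$ and $x$, $M^z_N(x)$ is a positive martingale in $N$ with mean one. Let $m$ be the probability measure $(\pi\be)^{-1}e^{-|z|^2/\be}dz$ on $\C$. Completing the square gives
\[
\int_\C e^{2\Re(\bar z\zeta)-|z|^2\s_N(x)}dm(z)=W_N(x,\zeta).
\]
Therefore
\begin{equation}\label{mix}
V_N=\int_\C M_N^z[1]\,dm(z),\qquad F_N(x)=\int_\C zM_N^z(x)\,dm(z).
\end{equation}
For measurable $\Psi\ge0$, the Cameron--Martin formula, applied once or twice, reads
\begin{align}
\E[M_N^z(x)\Psi(u)]&=\E\Psi\big(u+zG_N(x,\cdot)\big),\label{CM1}\\
\E[M_N^z(x)M_N^z(y)\Psi(u)]&=e^{2|z|^2G_N(x,y)}\,\E\Psi\big(u+zG_N(x,\cdot)+zG_N(y,\cdot)\big).\label{CM2}
\end{align}
Set $r_*=\sqrt{\be_d}$ if $\al=d$, and $r_*=0$ if $\al<d$.

The next two lemmas are the usual phase transition of multiplicative chaos. We prove them because we need sharp spectral projectors on a manifold, and an unbounded set of charges. The first proof follows the truncated second moment method of Berestycki \cite{Ber}.

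\begin{lemma}\label{LEM:sub}
If $\al=d$ and $|z|<r_*$, then $(M_N^z[1])_N$ is uniformly integrable.
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Put $\kappa=2c_d|z|^2<2d$, and fix $\eps>0$ with $\frac\kappa2+\eps<d$. For $J\in\{1,2,4,\dots\}$, let $Y_J(x)=2\Re(\bar z\,\Pi_Ju(x))$. By Lemma \ref{LEM:cov}, this is a centered Gaussian variable with variance $\kappa\log J+O(1)$. If $J\le N$, replacing $u$ by $u+zG_N(y,\cdot)$ increases it by
\[
2|z|^2G_J(x,y)=\kappa\ell_J(x,y)+O(1).
\]
Given $L>0$, let $E_x$ be the event that $Y_J(x)\le(\kappa+\eps)\log J+L$ for all dyadic $J\le N$. By \eqref{CM1} and the exponential Chebyshev inequality with parameter $\eps/\kappa$,
\[
\E[M_N^z(x)\ind_{E_x^c}]\le\sum_J\mu\big(Y_J(x)>\eps\log J+L-C\big)
\les e^{-\eps L/\kappa}\sum_JJ^{-\eps^2/(2\kappa)}\les e^{-\eps L/\kappa}.
\]

Next, given $x$ and $y$, let $J$ be the largest dyadic integer with $\log J\le\ell_N(x,y)$. Then $J\le N$ and $\ell_J(x,y)=\log J=\ell_N(x,y)+O(1)$. Since $\ind_{E_x}\le e^LJ^{\kappa+\eps}e^{-Y_J(x)}$, formula \eqref{CM2} gives
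\[
\E[M_N^z(x)M_N^z(y)\ind_{E_x}]\les e^LJ^{\kappa+\eps}\cdot J^{\kappa}\cdot J^{-2\kappa}\cdot J^{\kappa/2}
\les e^L\dist(x,y)^{-\frac\kappa2-\eps}.
\]
The right side is integrable on $\M\times\M$. Thus, for every $L$ and uniformly in $N$, $M_N^z[1]$ is the sum of a term bounded in $L^2(\mu)$ and a term of size $O(e^{-\eps L/\kappa})$ in $L^1(\mu)$.
\end{proof}

\begin{lemma}\label{LEM:super}
As $N\to\infty$, $\int_{|z|>r_*}(1+|z|)M_N^z[1]\,dm(z)\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $r>r_*$, and let $\mathcal G_N$ be the event that $|\Pi_Nu(x)|\le r\s_N(x)$ for all $x$. We claim that $\mu(\mathcal G_N)\to1$. For $\al<d$, this follows from $\s_N\gtrsim N^{d-\al}$ and $\E\|\Pi_Nu\|_{L^\infty}\les N^{\frac{d-\al}2+\eps}$.

For $\al=d$, choose $r'\in(r_*,r)$ and $\eps>0$ with $c_dr'^2>d(1+3\eps)$. By Lemma \ref{LEM:gauss} (ii) with $s=1+\eps$, we have $\|\nabla\Pi_Nu\|_{L^\infty}\le N^{1+3\eps}$ with probability tending to one. Take an $N^{-1-3\eps}$-net of $\M$ with $O(N^{d(1+3\eps)})$ points. At each of them,
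\[
\mu\big(|\Pi_Nu(x)|>r'\s_N(x)\big)=e^{-r'^2\s_N(x)}\les N^{-c_dr'^2}.
\]
A union bound shows that $\|\Pi_Nu\|_{L^\infty}\le r'c_d\log N+C$ with probability tending to one. The claim now follows from Lemma \ref{LEM:cov}.

For $|z|>r$, \eqref{CM1} gives
\[
\E[M_N^z(x)\ind_{\mathcal G_N}]\le\mu\big(|\Pi_Nu(x)+z\s_N(x)|\le r\s_N(x)\big)\le e^{-(|z|-r)^2\s_N(x)}.
\]
By dominated convergence and the claim, the integral over $\{|z|>r\}$ tends to zero in probability. The integral over $\{r_*<|z|\le r\}$ has expectation
\[
\Vol(\M)\int_{r_*<|z|\le r}(1+|z|)\,dm(z).
\]
This is independent of $N$ and tends to zero as $r\downarrow r_*$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:measure} (i) and (iii)}
By \eqref{mix}, $V_N$ and $\int_\M\psi F_N\,dx$ are martingales bounded in $L^1(\mu)$, so they converge almost surely. Also, $\|F_N\|_{L^1}$ is dominated by the positive martingale $\int|z|M_N^z[1]\,dm$, and so it is almost surely bounded. Taking $\psi$ in a countable dense subset of $C(\M)$ gives the weak convergence of $F_N$. For $\gamma>0$, dominated convergence gives $e^{-\gamma V_N}\to e^{-\gamma V}>0$ in $L^1(\mu)$. Hence $\rho_N\to\rho$ in total variation, and $\rho$ is equivalent to $\mu$.

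Let $M^z[\psi]=\lim_NM_N^z[\psi]$, which exists for $m\otimes\mu$-almost every $(z,u)$. For $|z|<r_*$ the convergence holds in $L^1(\mu)$, by Lemma \ref{LEM:sub}. Dominated convergence in $z$ and Lemma \ref{LEM:super} show that, almost surely,
\begin{equation}\label{limit}
V=\int_{|z|<r_*}M^z[1]\,dm(z),\qquad \int_\M\psi\,dF=\int_{|z|<r_*}zM^z[\psi]\,dm(z).
\end{equation}
This proves (iii). For $\al=d$, it gives $\E V=\Vol(\M)\,m(|z|^2<\be_d)$, which is the stated value.

It remains to show that the limit is nontrivial when $\al=d$. Write $u=b+u'$, where $b\in\C$ is the mean value of $u$. Under $\mu$, the variables $b$ and $u'$ are independent. Each $M_N^z[1]$ is the product of $e^{2\Re(\bar zb)}$ and a function of $u'$. So \eqref{limit} becomes
\[
V=\int_{|z|<r_*}e^{2\Re(\bar zb)}\,d\omega_{u'}(z),\qquad F(\M)=\partial_{\bar b}V,
\]
where $\omega_{u'}$ is a finite, positive, absolutely continuous measure depending only on $u'$. Since $\E V>0$, this measure is nonzero with positive probability. In that case the mean of $V$ over the circle $|b|=R$ grows exponentially in $R$. Thus $V$ is not a polynomial in $(b,\bar b)$, and $F$ is not affine.

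Under $\rho$, the conditional density of $b$ given $u'$ is proportional to $\exp(-\Vol(\M)|b|^2-\gamma V)$. If $\rho$ were Gaussian, this density would be Gaussian for almost every $u'$, which we have just excluded. \qed

\subsection{Proof of Theorem \ref{THM:measure} (ii)}
As in \cite{LRS,OST,Rob}, we shift the field by a concentrating function.

Since $\sum a_n^{-2}<\infty$, the series $Q$ converges in $L^2(\mu)$ and almost surely. We have $p_0:=\mu(|Q|\le K/2)>0$. Indeed, a far tail of the series is at most $K/4$ in modulus with probability at least $\frac12$. The finitely many other terms are independent of it, and their sum is at most $K/4$ in modulus with positive probability.

For a deterministic $v\in L^2$, we have $Q(u+v)=Q(u)+2\Re\jb{u,v}+\|v\|_{L^2}^2$ and $\E|\jb{u,v}|^2\le\|v\|_{L^2}^2$. So there is $\eta>0$ such that
\begin{equation}\label{cutoff}
\mu\big(|Q(u+v)|\le K\big)\ge p_0/2\qquad\text{whenever }\|v\|_{L^2}\le2\eta .
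\end{equation}
By \eqref{Weyl}, we can fix $r_0\in(0,r_*)$ such that $r_0\|G_N(x,\cdot)\|_{L^2}\le\eta$ for all $x$ and $N$.

Let $h$ be smooth with $\|h\|_{L^2}\le\eta$. Put $B=\{|Q(u+h)|\le K\}$ and $\psi_z=e^{2\Re(\bar zh)}$. The law of $u+h$ is equivalent to $\mu$, and $\Pi_Nh\to h$ uniformly. Hence \eqref{limit} gives
\[
V(u+h)=\int_{|z|<r_*}M^z[\psi_z]\,dm(z)
\]
almost surely. For $|z|<r_0$, Lemma \ref{LEM:sub}, \eqref{CM1} and \eqref{cutoff} give
\[
\E\big[M^z[\psi_z]\ind_B\big]=\lim_N\E\big[M_N^z[\psi_z]\ind_B\big]\ge\frac{p_0}2\int_\M\psi_z\,dx .
\]
Let $\Psi=|\gamma|V\ind_{\{|Q|\le K\}}$. Integrating over $|z|<r_0$, we obtain $\E\Psi(u+h)\ge c\int_\M e^{c|h|}dx$, with $c>0$ independent of $h$. The Cameron--Martin formula and Jensen's inequality then yield
\[
\log\E e^{\Psi}\ge\E\Psi(u+h)-\jb{Ah,h}\ge c\int_\M e^{c|h|}dx-\jb{Ah,h}.
\]
In a coordinate chart, take $h(x)=\delta^{-d/2}\chi(x/\delta)$. Here $\chi\neq0$ is a fixed test function, small enough that $\|h\|_{L^2}\le\eta$ for all small $\delta$. The right side is at least $c'\delta^d\exp(c'\delta^{-d/2})-C\delta^{-d}$, which tends to infinity as $\delta\to0$. Therefore $\E[e^{-\gamma V}\ind_{\{|Q|\le K\}}]\ge\E e^\Psi-1=\infty$. \qed

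\section{Uniform bounds and weak invariance for critical dispersion}

\subsection{Estimates for the truncated dynamics}\label{SS:trunc}
In this subsection $\al>0$ and $\gamma>0$ are arbitrary. We allow any functions $W_N:\M\times\C\to[0,\infty)$ which are continuous together with their first two derivatives in $\zeta$. We define $V_N$, $F_N$, $\rho_N$ and $u_N$ as in the introduction.

\begin{lemma}\label{LEM:ODE}
The solutions of \eqref{NLSN} are global. If $u_0$ has law $\rho_N$, the process $u_N$ is stationary.
\end{lemma}

\begin{proof}
On the finite dimensional range of $\Pi_N$, \eqref{NLSN} is a Hamiltonian system with a $C^1$ vector field. Its Hamiltonian $\mathcal H_N(v)=\jb{Av,v}+\gamma V_N(v)$ is conserved and coercive, so the flow is global. The law of $\Pi_Nu_0$ is a multiple of $e^{-\mathcal H_N(v)}dv$, which is invariant by Liouville's theorem.
\end{proof}

\begin{proposition}\label{PROP:holder}
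Assume that
\begin{equation}\label{H}
\inf_NZ_N>0,\qquad \sup_N\E\big[\|F_N\|_{L^1}^pe^{-\gamma V_N}\big]<\infty\quad\text{for all }1\le p<\infty .
\end{equation}
Then for each $s<s_\al$ there is $\theta=\theta(s)>0$ such that, for all finite $T$ and $p$,
\[
\sup_N\int\|u_N\|_{C^\theta_TW^{s,\infty}}^p\,d\rho_N(u_0)<\infty .
\]
\end{proposition}

\begin{proof}
Fix $s<s'<s_\al$ with $s'>-d$. Since $\rho_N\le C\mu$, Lemmas \ref{LEM:gauss} and \ref{LEM:ODE} bound $u_N(t)$ in $L^p(\rho_N;W^{s',\infty})$, uniformly in $N$ and $t$. The projector $\Pi_N$ has norm one on $H^{-d}$, so the equation gives
\[
\|\dt u_N\|_{H^{-d-\al}}\les\|u_N\|_{H^{-d}}+\|F_N(u_N)\|_{L^1}.
\]
By stationarity, \eqref{H} and Minkowski's inequality,
\[
\|u_N(t)-u_N(t')\|_{L^p(\rho_N;H^{-d-\al})}\le C_p|t-t'| .
\]
Now \eqref{interp} and H\"older's inequality give
\[
\|u_N(t)-u_N(t')\|_{L^p(\rho_N;W^{s,\infty})}\le C_p|t-t'|^{\vartheta},
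\]
where $\vartheta>0$ does not depend on $p$. Kolmogorov's continuity theorem bounds the $p$-th moment of the $\theta$-H\"older norm, uniformly in $N$, whenever $\theta<\vartheta-\frac1p$. Take $\theta=\vartheta/2$ and $p$ large.
\end{proof}

\subsection{Proof of Theorem \ref{THM:weak}}
Let $\al\le d$ and let $W_N$ be given by \eqref{WN}. We first check \eqref{H}. We know that $Z_N\to Z>0$. By \eqref{mix} and H\"older's inequality,
\[
\|F_N\|_{L^1}^p\le\Big(\int|z|M_N^z[1]\,dm\Big)^p\le V_N^{p-1}\int|z|^pM_N^z[1]\,dm .
\]
The factor $V_N^{p-1}e^{-\gamma V_N}$ is bounded, and the last integral has expectation $\Vol(\M)\int|z|^pdm$. This proves \eqref{H}. By Fatou's lemma, the total variation of $F$ belongs to $L^p(\rho)$ for all $p<\infty$.

\begin{proof}[Proof of Theorem \ref{THM:weak} (i)]
Let $\nu_N$ be the law of $u_N$ under $\rho_N$, and let $s_j\uparrow s_\al$. For any sequence $(R_j)$, the set
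\[
\big\{v:\ \|v\|_{C_j^{\theta(s_j)}W^{s_j,\infty}}\le R_j\text{ for all }j\ge1\big\}
\]
is relatively compact in $C(\R;X)$, by the Arzel\`a--Ascoli theorem. So Proposition \ref{PROP:holder} shows that $(\nu_N)$ is tight. Let $\nu$ be the limit along a subsequence. It is stationary by Lemma \ref{LEM:ODE}. Its marginal is $\rho$, because $\Pi_Nu\to u$ almost surely and $\rho_N\to\rho$ in total variation. By Fubini's theorem, for $\nu$-almost every path $v$ the measure $F(v(t))$ is defined for almost every $t$, and its total variation is in $L^p_{\rm loc}(\R)$.

Fix $n$ and $t$. Put $f_N=\int\varphi_nF_N\,dx$ and $f=\int\varphi_n\,dF\in L^1(\rho)$. For $g\in L^1(\rho)$, define
\[
\mathcal E_g(v)=\jb{v(t)-v(0),\varphi_n}+i\int_0^t\big(a_n\jb{v(t'),\varphi_n}+\gamma g(v(t'))\big)dt' .
\]
We must show that $\mathcal E_f=0$, $\nu$-almost surely. Let $g$ be bounded and continuous on $X$, so that $\mathcal E_g$ is continuous on $C(\R;X)$. For $N\ge\ld_n$, \eqref{NLSN} and stationarity give
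\[
\int|\mathcal E_g|\,d\nu_N\le\gamma|t|\,Z_N^{-1}\,\E\big[|g(\Pi_Nu)-f_N(u)|e^{-\gamma V_N(u)}\big].
\]
The variable in brackets converges almost surely, and it is bounded in $L^2(\mu)$ by \eqref{H}. So the right side tends to $\gamma|t|\,\|g-f\|_{L^1(\rho)}$. By weak convergence, this number bounds $\int|\mathcal E_g|\,d\nu$. It also bounds $\int|\mathcal E_f-\mathcal E_g|\,d\nu$, since $\nu$ has marginal $\rho$. Hence
\[
\int|\mathcal E_f|\,d\nu\le2\gamma|t|\,\|g-f\|_{L^1(\rho)}.
\]
Bounded continuous functions are dense in $L^1(\rho)$, so $\mathcal E_f=0$ almost surely. Applying this for all $n$ and all rational $t$, and using continuity in $t$, we obtain \eqref{renNLS}. The last assertion follows by disintegrating $\nu$ with respect to $v(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:weak} (ii)]
By \eqref{mix} and Lemma \ref{LEM:super}, $\|F_N\|_{L^1}\to0$ in $\mu$-probability. Together with \eqref{H}, this gives $\int\|F_N\|_{L^1}d\rho_N\to0$. Duhamel's formula and stationarity yield
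\[
\int\|u_N-e^{-itA}\Pi_Nu_0\|_{C_TH^{-d}}\,d\rho_N\les T\int\|F_N\|_{L^1}\,d\rho_N\longrightarrow0 .
\]
Since $\rho_N\to\mu$ in total variation, $u_N\to e^{-itA}u_0$ in $C_TH^{-d}$ in $\mu$-probability. By Proposition \ref{PROP:holder}, $u_N$ is also bounded in $\mu$-probability in $C_TW^{s',\infty}$ for each $s'<s_\al$. By \eqref{interp}, it is therefore Cauchy in probability in $C_TW^{s,\infty}$ for each $s<s_\al$.
\end{proof}

\section{Strong invariance in the full subcritical range}

Throughout this section $\al>d$. We work with a general potential, which is needed for the focusing case.

\begin{proposition}\label{PROP:general}
Let $\gamma>0$, and let $W\in C^2(\C;[0,\infty))$ satisfy
\begin{equation}\label{growthW}
|\nabla W(\zeta)|\le C\jb{\zeta}^k(1+W(\zeta))
\end{equation}
for some $C,k\ge0$. Put $W_N=W$, $f=\partial_{\bar\zeta}W$ and $V(u)=\int_\M W(u)\,dx$. Then parts \textup{(i)--(iii)} of Theorem \ref{THM:main} hold for the measure \eqref{rho} and the equation
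\begin{equation}\label{gNLS}
i\dt u=Au+\gamma f(u).
\end{equation}
\end{proposition}

The function $W(\zeta)=e^{\be|\zeta|^2}$ satisfies \eqref{growthW} with $k=1$ for every $\be>0$. So the proposition contains Theorem \ref{THM:main} (i)--(iii).

\subsection{Uniqueness and almost sure bounds}

\begin{lemma}\label{LEM:unique}
Let $\gamma\in\R$, let $f$ be locally Lipschitz, and let $I\ni0$ be a compact interval. A distributional solution $u\in L^\infty(I\times\M)$ of \eqref{gNLS} belongs to $C(I;L^2)$ and is determined by $u(0)$.
\end{lemma}

\begin{proof}
Since $f(u)\in L^\infty(I;L^2)$, testing the equation against each $\varphi_n$ gives
\[
u(t)=e^{-itA}u(0)-i\gamma\int_0^te^{-i(t-t')A}f(u(t'))\,dt'\in C(I;L^2).
\]
If $u$ and $v$ are two solutions bounded by $R$, then $|f(u)-f(v)|\le C_R|u-v|$. As $e^{-itA}$ is unitary, Gronwall's lemma gives $\|u(t)-v(t)\|_{L^2}\le e^{C_R|\gamma t|}\|u(0)-v(0)\|_{L^2}$.
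\end{proof}

\begin{lemma}\label{LEM:as}
In the setting of Proposition \ref{PROP:general}, condition \eqref{H} holds. For $\mu$-almost every $u_0$ we have $\Pi_Nu_0\to u_0$ in $X$ and, for all $T,\eps>0$ and all rational $s<s_\al$,
\begin{equation}\label{as}
\liminf_{N\to\infty}\|u_N\|_{C_T^{\theta(s)}W^{s,\infty}}<\infty,\qquad
\sup_NN^{-\eps}\|u_N\|_{C_TW^{s,\infty}}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:gauss}, almost surely $\Pi_Nu\to u$ in $X$, hence uniformly. So $V_N\to V$ almost surely and $Z_N\to Z>0$. By \eqref{growthW},
\[
\|F_N\|_{L^1}^pe^{-\gamma V_N}\les\jb{\|\Pi_Nu\|_{L^\infty}}^{kp}(1+V_N)^pe^{-\gamma V_N}\les\jb{\|\Pi_Nu\|_{L^\infty}}^{kp},
\]
and Lemma \ref{LEM:gauss} gives \eqref{H}.

The events $\Omega_R=\{\sup_NV_N\le R\}$ increase to a set of full measure. On $\Omega_R$ we have $d\mu=Z_Ne^{\gamma V_N}d\rho_N\le e^{\gamma R}d\rho_N$ for every $N$. Thus Proposition \ref{PROP:holder} gives
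\[
\sup_N\int_{\Omega_R}\|u_N\|^p_{C_T^{\theta(s)}W^{s,\infty}}\,d\mu<\infty\qquad\text{for all }p<\infty.
\]
The first bound in \eqref{as} follows from Fatou's lemma. The second follows from Markov's inequality with $p>1/\eps$ and the Borel--Cantelli lemma. It suffices to consider countably many values of $R$, $T$, $\eps$ and $s$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:general}}
In Steps 1 and 2 we fix $u_0$ as in Lemma \ref{LEM:as}, a time $T>0$, and rational numbers $0<s<s'<s_\al$. Constants may depend on these, but not on $N$.

\smallskip
\noindent\textbf{Step 1: existence.}
Apply the first bound in \eqref{as} with $s'$. By the Arzel\`a--Ascoli theorem, a subsequence of $u_N$ converges in $C_TW^{s,\infty}$ to some $u$. Along it, $f(u_N)\to f(u)$ uniformly, and so $\Pi_Nf(u_N)\to f(u)$ in $L^1([-T,T];L^2)$. Passing to the limit in the Duhamel formula for \eqref{NLSN}, we see that $u$ solves \eqref{gNLS} with $u(0)=u_0$.

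By Lemma \ref{LEM:unique}, $u$ does not depend on the subsequence, on $s$ or on $T$. We therefore obtain a solution $u\in C(\R;X)$, which is unique among bounded solutions.

\smallskip
\noindent\textbf{Step 2: convergence of the whole sequence.}
Let $N$ be so large that $\|\Pi_Nu_0-u_0\|_{L^\infty}<1$. Let $T_N$ be the largest $\tau\in(0,T]$ such that $\|u_N-u\|_{C_\tau L^\infty}\le1$. On $[-T_N,T_N]$, both $u$ and $u_N$ are bounded by $\|u\|_{C_TL^\infty}+1$. The difference $w=u_N-\Pi_Nu$ solves
\[
i\dt w=Aw+\gamma\Pi_N\big(f(u_N)-f(u)\big),\qquad w(0)=0 .
\]
We have $\|u-\Pi_Nu\|_{C_TL^2}\le N^{-s}\|u\|_{C_TH^s}$. Hence, for $|t|\le T_N$,
\[
\|w(t)\|_{L^2}\le C\Big|\int_0^t\big(\|w(t')\|_{L^2}+N^{-s}\big)dt'\Big| .
\]
Gronwall's lemma gives $\|u_N-u\|_{C_{T_N}L^2}\les N^{-s}$. By \eqref{interp} and the second bound in \eqref{as}, applied with $s'$ and $\eps=\vartheta s/2$,
\[
\|u_N-u\|_{C_{T_N}W^{s,\infty}}\les N^{-\vartheta s}N^{\eps}=N^{-\vartheta s/2}.
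\]
For large $N$ this implies $\|u_N-u\|_{C_{T_N}L^\infty}\le\frac12$, and so $T_N=T$ by continuity. This proves (iii).

\smallskip
\noindent\textbf{Step 3: the flow.}
Let $\mathcal S$ be the set of all solutions of \eqref{gNLS} in $C(\R;X)$. Since $X\subset C(\M)$, it is a closed subset of this Polish space. The map $\mathcal S\ni u\mapsto u(0)\in X$ is continuous, and it is injective by Lemma \ref{LEM:unique}. Let $\Sigma$ be its image.

By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, a continuous injection between Polish spaces maps Borel sets to Borel sets. Thus $\Sigma$ is Borel, and the solution is a Borel function of $u_0\in\Sigma$. Step 1 gives $\mu(\Sigma)=\rho(\Sigma)=1$. Since $\mathcal S$ is invariant under time translations, uniqueness gives $\Phi(t)\Sigma=\Sigma$ and $\Phi(t+t')=\Phi(t)\Phi(t')$.

\smallskip
\noindent\textbf{Step 4: invariance.}
Let $g$ be bounded and continuous on $X$. By Lemma \ref{LEM:ODE},
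\[
\int g(u_N(t))\,e^{-\gamma V_N(u_0)}d\mu(u_0)=\int g(\Pi_Nu_0)\,e^{-\gamma V_N(u_0)}d\mu(u_0).
\]
By Step 2 and dominated convergence, $\int g\circ\Phi(t)\,d\rho=\int g\,d\rho$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{THM:main} (iv)}
Fix $0<s<s_\al$ and $\theta=\theta(s)$. By Proposition \ref{PROP:holder}, part (iii) and Fatou's lemma, the norm $\|u\|_{C^\theta_1W^{s,\infty}}$ is $\rho$-integrable. By invariance and the Borel--Cantelli lemma, almost surely the norm of $u$ in $C^\theta([j,j+1];W^{s,\infty})$ is at most $|j|$ for all $j\in\Z$ with $|j|$ large. In $[j,j+1]$ choose a grid of mesh at most $|j|^{-1/\theta}$, with $O(|j|^{1/\theta})$ points. Then $u(t)$ is within distance one in $W^{s,\infty}$ of the value of $u$ at a grid point. So it suffices to prove the bounds on the grids.

Fernique's theorem and the form of the density \eqref{rho} give
\[
\rho\big(\|v\|_{W^{s,\infty}}^2+V(v)>R\big)\les e^{-cR}.
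\]
We use invariance and the Borel--Cantelli lemma again. If $C$ is large, then almost surely
\[
\|u(t)\|_{W^{s,\infty}}^2+V(u(t))\le C\log|t|
\]
at all but finitely many grid points. This gives the first bound.

For the second, fix $0<s_1<\min(s,1)$, so that $W^{s,\infty}\subset C^{s_1}$. Any $v\in W^{s,\infty}$ satisfies $|v|\ge\|v\|_{L^\infty}-1$ on a ball of radius $c\jb{\|v\|_{W^{s,\infty}}}^{-1/s_1}$. Hence
\[
\exp\big(\be(\|v\|_{L^\infty}-1)_+^2\big)\les V(v)\jb{\|v\|_{W^{s,\infty}}}^{d/s_1}.
\]
For $v=u(t)$ with $t$ a large grid point, the right side is at most a fixed power of $\log|t|$. Taking logarithms completes the proof. \qed

\subsection{Proof of Theorem \ref{THM:local}}
Fix a real $\chi\in C_c^\infty(\C)$ equal to one on the unit disc. For each integer $R\ge1$, put
\[
W^R(\zeta)=\gamma\chi(\zeta/R)e^{\be|\zeta|^2}+C_R,
\]
where $C_R$ is chosen so that $W^R\ge0$. This function has bounded gradient. So Proposition \ref{PROP:general} applies to it with coupling constant one, and yields $\rho^R$, $\Sigma^R$ and $\Phi^R$. On the set $\{\|u\|_{L^\infty}<R\}$, the modified equation coincides with \eqref{NLS}, and $\rho^R$ is a constant multiple of $e^{-\gamma V}\mu$.

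Let $\Sigma'=\bigcap_R\Sigma^R$. For $u_0\in\Sigma'$, let $I_R$ be the connected component of $0$ in the open set $\{t:\|\Phi^R(t)u_0\|_{L^\infty}<R\}$, with $I_R=\emptyset$ if $\|u_0\|_{L^\infty}\ge R$. On $I_R$, the function $\Phi^R(\cdot)u_0$ solves \eqref{NLS}, as well as the modified equation for every $R'\ge R$. By Lemma \ref{LEM:unique}, the intervals $I_R$ increase and these solutions agree. They define $u$ on $I(u_0)=\bigcup_RI_R$, and the same lemma gives uniqueness.

Suppose that $T_+=\sup I(u_0)$ is finite and that $\sup_{[0,T_+)}\|u(t)\|_{L^\infty}<R$. Then $u=\Phi^R(\cdot)u_0$ on $[0,T_+)$. By continuity $T_+\in I_R$, which is a contradiction. The left endpoint is treated in the same way.

Finally, a set $B$ as in the statement is the increasing union of the Borel sets $B_R=\{u_0\in B:t\in I_R\}$. Both $B_R$ and $\Phi(t)B_R=\Phi^R(t)B_R$ lie in $\{\|u\|_{L^\infty}<R\}$, and they have the same $\rho^R$-measure. They therefore have the same measure under $e^{-\gamma V}\mu$. Letting $R\to\infty$ completes the proof. \qed

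\end{document}
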